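\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{A Moore bound for irregular graphs\\ without short even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a graph of average degree $d\ge 2$ with no even cycle of length at most $2k$ has at least $1+d+d(d-2)+\dots+d(d-2)^{k-1}$ vertices. Hence such a graph on $n$ vertices has fewer than $\frac12 n^{1+1/k}+n$ edges. This confirms a conjecture of Lam and Verstra\"ete, with the best possible absolute constant in the linear term. For fixed $k$ we sharpen the linear term further, and the result is tight for $k\in\{3,5\}$ when few edges lie in triangles.
\end{abstract}

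\section{Introduction}

For a set $\mathcal C$ of cycles, let $\ex(n,\mathcal C)$ denote the largest number of edges in a graph on $n$ vertices containing no member of $\mathcal C$. Bondy and Simonovits~\cite{BS} showed that forbidding $C_{2k}$ leaves $O(n^{1+1/k})$ edges. When all cycles of length at most $2k$ are forbidden, Alon, Hoory and Linial~\cite{AHL} proved that the Moore bound for regular graphs remains valid with the average degree in place of the degree, so there are at most $\frac12 n^{1+1/k}+\frac12 n$ edges. Lam and Verstra\"ete~\cite{LV} obtained the same leading term with the odd cycles allowed:
\[
\ex(n,\{C_4,C_6,\dots,C_{2k}\})\;\le\;\tfrac12 n^{1+1/k}+2^{k^2}n .
\]
For $k\in\{2,3,5\}$ the leading term is attained by the polarity graphs of generalized polygons~\cite{LUW}. This bound is the one recorded in the survey~\cite[Theorem 4.2]{FS}, and we know of no later improvement. Lam and Verstra\"ete observed that a $d$-regular graph without these cycles has at least $1+d+d(d-2)+\dots+d(d-2)^{k-1}$ vertices, and they conjectured that for general graphs $2^{k^2}$ can be replaced by an absolute constant. Our main result is that the bound for regular graphs holds for all graphs, with no loss.

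\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $G$ be an $n$-vertex graph of average degree $d\ge 2$ with no even cycle of length at most $2k$. Then
\begin{equation}\label{eq:moore}
n\;\ge\;1+d+d(d-2)+\dots+d(d-2)^{k-1}.
\end{equation}
Consequently, for all $n\ge1$ and $k\ge 2$,
\begin{equation}\label{eq:ex}
\ex(n,\{C_4,C_6,\dots,C_{2k}\})\;<\;\tfrac12 n^{1+1/k}+\left(1-\tfrac1k\right)n .
\end{equation}
The least constant $c$ for which $\frac12n^{1+1/k}+cn$ is an upper bound for all $n$ and $k$ is $c=1$.
\end{theorem}

For $k=2$, inequality \eqref{eq:moore} is Reiman's bound $n\ge d^2-d+1$~\cite{R}. As $k\to\infty$ it becomes the classical sharp bound of $\frac32(n-1)$ edges for graphs with no even cycle at all.

For fixed $k$ and large $n$, the linear term is governed by the triangles. The longer odd cycles do not affect it.

\begin{theorem}\label{thm:tri}
Fix $k\ge2$. Let $G$ be an $n$-vertex graph with no even cycle of length at most $2k$, and let $\tau$ be the proportion of its edges which lie in triangles. Then
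\[
e(G)\;\le\;\frac12n^{1+1/k}+\frac{k-1+(k-2)\tau}{2k}\,n+O(n^{1-1/k}),
\]
where the implied constant depends only on $k$.
\end{theorem}

Let $n=1+q+\dots+q^k$, where $k=3$ and $q$ is an odd power of $2$, or $k=5$ and $q$ is an odd power of $3$. The polarity graph on $n$ vertices has no triangle, no even cycle of length at most $2k$, and $\frac12\big((q+1)n-q^{(k+1)/2}-1\big)$ edges~\cite{LUW}. Since $n^{1/k}=q+1/k+O(1/q)$, Theorem~\ref{thm:tri} is tight for these graphs, and for these $k$ and $n$
\[
\ex(n,\{C_3\}\cup\{C_4,C_6,\dots,C_{2k}\})=\frac12n^{1+1/k}+\frac{k-1}{2k}\,n+O(n^{1-1/k}).
\]
(For $k=3$ this special case also follows by applying the bipartite Moore bound~\cite{AHL,H} to the bipartite double cover.) When $k=3$, the restriction on triangles can be exchanged for one on the minimum degree.

\begin{theorem}\label{thm:hex}
Let $n=q^3+q^2+q+1$, where $q$ is an integer tending to infinity. An $n$-vertex graph with no $C_4$ or $C_6$ and with minimum degree at least $q-o(q^{1/4})$ has at most $\frac12n^{4/3}+\frac13n+o(n)$ edges.
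\end{theorem}

The polarity graphs have minimum degree $q$, so this is tight as well. We do not determine the best linear term for fixed $k\ge3$ without such a hypothesis; see Section~\ref{sec:remarks}.

The proof of Theorem~\ref{thm:main} does not count walks. We grow a single ball, centred where the leading eigenvector of $(d-2)A-D$ is largest. Here $A$ is the adjacency matrix and $D$ is the diagonal matrix of degrees. Up to a shift and a scalar, this is the matrix in the Ihara--Bass formula, and a comparison of $A$ with a diagonal matrix of this kind was used by Hsieh, Kothari and Mohanty~\cite[Appendix A]{HKM} in a spectral proof of the Moore bound. The proof of Theorem~\ref{thm:tri} refines the counts of non-returning walks in~\cite{AHL,LV}. Theorem~\ref{thm:hex} uses the pseudorandomness of nearly extremal graphs, an idea found in Keevash, Sudakov and Verstra\"ete~\cite{KSV}.

\section{Local Structure}

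From now on $k\ge2$, and $G$ is an $n$-vertex graph with no even cycle of length at most $2k$. We write $d(v)$ for the degree of $v$, $\delta$ and $\Delta$ for the minimum and maximum degree, and $v\sim w$ for adjacency. A \emph{geodesic} is a shortest path between its ends. Once a root $u$ is chosen, $\ell(v)$ is the distance from $u$ to $v$, the \emph{level} $L_j$ is the set of vertices with $\ell(v)=j$, and $B_j=L_0\cup\dots\cup L_j$. The first two lemmas are essentially in~\cite{LV}, and we include short proofs.

\begin{lemma}\label{lem:levels}
For $1\le j\le k$, each vertex of $L_j$ has exactly one neighbour in $L_{j-1}$, called its parent. For $1\le j\le k-1$, each vertex of $L_j$ has at most one neighbour in $L_j$.
\end{lemma}

\begin{proof}
Let $1\le i\le k-1$. In a breadth-first search tree rooted at $u$, two distinct vertices of $L_i$ are joined by a path of even length at most $2i$ whose interior lies in $B_{i-1}$. A common neighbour outside $B_{i-1}$ would complete an even cycle of length at most $2k$. So a vertex of $L_i\cup L_{i+1}$ has at most one neighbour in $L_i$.
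\end{proof}

In particular, geodesics of length at most $k$ are determined by their ends, and
\begin{equation}\label{eq:growth}
|L_{j+1}|\;\ge\;\sum_{v\in L_j}(d(v)-2)\qquad(1\le j\le k-1).
\end{equation}

\begin{lemma}\label{lem:paths}
For $1\le j\le k$, two distinct vertices are joined by at most $p_j$ paths of length $j$, where $p_j$ depends only on $j$.
\end{lemma}

\begin{proof}
Take $p_1=1$. For $j\ge2$, fix one such path $P$, if there is one. Since $G$ has no $C_{2j}$, every such path contains an internal vertex of $P$. Choosing this vertex and its position shows that we may take $p_j=(j-1)\sum_{i=1}^{j-1}p_ip_{j-i}$.
\end{proof}

The next lemma will settle Theorem~\ref{thm:main} for $d\le3$.

\begin{lemma}\label{lem:sparse}
If $e(G)>\frac32(n-1)$, then $n\ge3k+1$.
\end{lemma}

\begin{proof}
Passing to an induced subgraph, we may assume that any $m$ vertices with $1\le m<n$ span at most $\frac32(m-1)$ edges. Then $G$ is connected and has no cut vertex. Also $2e(G)\ge3n-2$, which forces $\Delta\ge3$. It is enough to find a root for which $|L_j|\ge3$ for all $1\le j\le k$.

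For any root $u$ and $1\le j\le k$, let $m_j$ be the number of vertices of $B_{j-1}\setminus\{u\}$ with no neighbour in their own level. By Lemma~\ref{lem:levels}, the number of edges meeting $B_{j-1}$ is
\[
\tfrac32(|B_{j-1}|-1)-\tfrac12m_j+|L_j|.
\]
Hence $B_{j-1}\ne V(G)$, and the remaining vertices span at most $\frac32(n-|B_{j-1}|-1)$ edges. Adding these counts gives $3n-2\le3n-6-m_j+2|L_j|$, that is,
\begin{equation}\label{eq:two}
|L_j|\;\ge\;2+\tfrac12m_j .
\end{equation}

Suppose some vertex $u$ of degree at least three is on an edge which lies in no triangle. With this root, $|L_1|\ge3$ and $m_j\ge1$ for $j\ge2$, so we are done by \eqref{eq:two}.

Otherwise, the set of vertices all of whose edges lie in triangles contains every vertex of degree at least three. It also contains every vertex of degree two which lies in a triangle, so it is closed under taking neighbours. Thus every edge of $G$ lies in a triangle. Take any root $u$ of degree at least three, and suppose $|L_j|=2$ for some $2\le j\le k$. Let $v\in L_j$ have parent $p$, and let $pvw$ be a triangle. By Lemma~\ref{lem:levels}, $w\notin L_{j-1}$. So $L_j=\{v,w\}$, and $p$ is the parent of both vertices. Then $p$ separates $u$ from $L_j$, a contradiction.
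\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put $r=d-2$. Suppose first that $d\le3$. Then the right side of \eqref{eq:moore} is at most $3k+1$, so by Lemma~\ref{lem:sparse} we may assume $e(G)\le\frac32(n-1)$. This means $d\le3-3/n$, and therefore
\[
n\;\ge\;\frac3{3-d}\;=\;1+\frac d{1-r}\;\ge\;1+d(1+r+\dots+r^{k-1}).
\]

Now suppose $d>3$, so that $r>1$. Let $\lambda$ be the largest eigenvalue of the symmetric matrix $rA-D$. The Rayleigh quotient of the all-ones vector gives
\begin{equation}\label{eq:lambda}
\lambda\;\ge\;(r-1)d\;=\;(r^2-1)+(r-1).
\end{equation}
The off-diagonal entries of the matrix are nonnegative, so $\lambda$ has a nonnegative eigenvector $f$. Scale $f$ to have maximum $1$, and choose a root $u$ with $f(u)=1$. For every vertex $v$,
\begin{equation}\label{eq:eigen}
\sum_{w\sim v}\big(rf(w)-f(v)\big)=\lambda f(v).
\end{equation}

Let $F$ be the set of edges meeting $B_{k-1}$, and give $vw\in F$ the weight $c(vw)=r^{-\ell(v)-\ell(w)}$. Define two functions on $B_k$ by
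\[
\varphi(v)=r^k-r^{\ell(v)}f(v)\qquad\mbox{and}\qquad\psi(v)=r^k-r^{\ell(v)}.
\]
Then $\varphi\ge\psi\ge0$. Moreover $\psi$ is positive on $B_{k-1}$ and zero on $L_k$, and $\varphi(u)=\psi(u)=r^k-1$. For $v\in B_{k-1}$ put
\[
\mathcal L\varphi(v)=\sum_{w\sim v}c(vw)\big(\varphi(v)-\varphi(w)\big).
\]
If $v\in L_j$ with $j\le k-1$, then by \eqref{eq:eigen},
\begin{align*}
r^{j+1}\mathcal L\varphi(v)&=\sum_{w\sim v}\big(rf(w)-r^{j+1-\ell(w)}f(v)\big)\\
&=f(v)\Big(\lambda-\sum_{w\sim v}\big(r^{j+1-\ell(w)}-1\big)\Big).
\end{align*}
In the last sum, a neighbour in $L_{j-1}$ contributes $r^2-1$, a neighbour in $L_j$ contributes $r-1$, and a neighbour in $L_{j+1}$ contributes nothing. By Lemma~\ref{lem:levels} there is at most one neighbour of each of the first two kinds, and there is none when $v=u$. So \eqref{eq:lambda} gives
\begin{equation}\label{eq:super}
\mathcal L\varphi(v)\ge0\ \mbox{ for all }v\in B_{k-1},\qquad\mathcal L\varphi(u)\ge\frac{(r-1)d}{r}.
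\end{equation}

We compare $\psi$ with $\varphi$ using the discrete Picone identity, the standard device for obtaining a Hardy inequality from a positive superharmonic function (see~\cite{KPP}). Let $t=\psi/\varphi$ on $B_{k-1}$ and $t=0$ on $L_k$, so that $\psi=t\varphi$ on $B_k$, and let $h=t^2\varphi$. Expanding both sides shows that, for $vw\in F$,
\[
\big(\psi(v)-\psi(w)\big)^2-\big(\varphi(v)-\varphi(w)\big)\big(h(v)-h(w)\big)
=\varphi(v)\varphi(w)\big(t(v)-t(w)\big)^2,
\]
which is nonnegative. Multiply by $c(vw)$ and sum over $F$. Since $h$ is nonnegative, vanishes on $L_k$, and has $h(u)=r^k-1$, we obtain from \eqref{eq:super} that
\begin{equation}\label{eq:energy}
\sum_{vw\in F}c(vw)\big(\psi(v)-\psi(w)\big)^2\;\ge\sum_{v\in B_{k-1}}h(v)\,\mathcal L\varphi(v)\;\ge\;(r^k-1)\frac{(r-1)d}{r}.
\end{equation}
An edge inside a level contributes nothing to the left side. An edge between $L_{j-1}$ and $L_j$ contributes
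\[
r^{1-2j}(r^j-r^{j-1})^2=\frac{(r-1)^2}{r},
\]
and by Lemma~\ref{lem:levels} the set $F$ contains exactly $|B_k|-1$ edges between levels. Hence \eqref{eq:energy} says that
\[
|B_k|-1\;\ge\;d\,\frac{r^k-1}{r-1},
\]
which proves \eqref{eq:moore}.

\medskip

Inequality \eqref{eq:ex} asserts that $d<n^{1/k}+2-2/k$, and this is clear if $d<2$. If $d\ge2$, then \eqref{eq:moore} gives
\[
n\;\ge\;r^k+3(r^{k-1}+\dots+r+1)\;>\;(r+2/k)^k,
\]
because $\binom kj(2/k)^j\le2^j/j!\le2$ for all $j$. This proves \eqref{eq:ex}, and so $c=1$ is admissible. Conversely, for odd $n$, the graph formed by $(n-1)/2$ triangles sharing one vertex has $\frac32(n-1)$ edges and no even cycle. So an admissible $c$ satisfies $\frac32(n-1)\le\frac12n^{1+1/k}+cn$ for all $k$. Letting $k\to\infty$ and then $n\to\infty$ gives $c\ge1$. \qed

\section{Proof of Theorem \ref{thm:tri}}

All implied constants in this section depend only on $k$. Let $s=n^{1/k}$, and let $d$ be the average degree of $G$. We must show that
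\begin{equation}\label{eq:goal}
d\;\le\;s+\frac{k-1+(k-2)\tau}{k}+O(1/s).
\end{equation}
We may assume that $s$ is large and $d>s$. Repeatedly delete a vertex whose degree is less than half the current average degree, and use primes for the parameters of the resulting graph $G'$. Then $d'\ge d$, so $s-2<s'\le s$ by Theorem~\ref{thm:main}. It follows that $e(G')\ge(1-O(1/s))e(G)$ and $\tau'\le\tau+O(1/s)$. Thus \eqref{eq:goal} for $G'$ implies \eqref{eq:goal} for $G$, and we may assume $s<d<s+2$ and $\delta\ge s/2$. By \eqref{eq:growth} we have $\Delta(\delta-2)^{k-1}\le n$, so every degree is $\Theta(s)$. Define $\sigma\ge0$ by $\sigma^2=\frac1n\sum_v(d(v)-d)^2$.

Let $X_0,X_1,\dots,X_{k-1}$ be the random non-returning walk of~\cite{AHL}. That is, $(X_0,X_1)$ is a uniformly random oriented edge, and $X_{i+1}$ is a uniformly random neighbour of $X_i$ other than $X_{i-1}$. Each $(X_{i-1},X_i)$ is a uniformly random oriented edge, and the distribution of the walk is invariant under reversal. In particular $\Prob(X_i=v)=d(v)/(nd)$, so $\E|d(X_i)-d|=O(\sigma)$. Put
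\[
Z=d(X_0)\prod_{i=1}^{k-1}(d(X_i)-1),\qquad Z_0=d(d-1)^{k-1},\qquad Y=\log(Z/Z_0),
\]
and let $\mathcal B$ be the event that the walk is not a geodesic. For every root $u$, uniqueness of geodesics and \eqref{eq:growth} give
\[
\E\big[Z(1-\one_{\mathcal B})\mid X_0=u\big]=\sum_{v\in L_{k-1}}(d(v)-1)\le|L_{k-1}|+|L_k|\le n .
\]
Since $Z\ge Z_0(1+Y)$, it follows that
\begin{equation}\label{eq:three}
n/Z_0\;\ge\;1+\E Y-\Prob(\mathcal B)-\E\big[|Y|\one_{\mathcal B}\big].
\end{equation}
We estimate the last three terms in turn.

The function $x\log(x-1)$ is convex for $x\ge2$, and $x\log x$ has second derivative at least $1/\Delta$ on $(0,\Delta]$. Therefore
\begin{equation}\label{eq:EY}
\E Y=\frac1{nd}\sum_vd(v)\Big(\log\frac{d(v)}d+(k-1)\log\frac{d(v)-1}{d-1}\Big)\;\ge\;\frac{\sigma^2}{2d\Delta}.
\end{equation}

For $1\le a\le k-2$, let $\mathcal T_a$ be the event $X_{a-1}\sim X_{a+1}$. As $G$ has no $C_4$, each edge lies in at most one triangle. So, given $X_0,\dots,X_a$, the event $\mathcal T_a$ has probability $1/(d(X_a)-1)$ if $X_{a-1}X_a$ lies in a triangle, and probability zero otherwise. Hence
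\[
\Prob(\mathcal T_a)=\frac{\tau}{d-1}+O(\sigma/s^2).
\]
Let $\mathcal R$ be the event that $\mathcal B$ holds but no $\mathcal T_a$ does. Suppose $\mathcal R$ holds, take $X_0$ as the root, and let $a$ be the largest index such that $X_0\dots X_a$ is a geodesic. Then $1\le a\le k-2$. The vertex $X_{a+1}$ is not the parent of $X_a$, so it lies in $L_a$. The geodesics from $X_0$ to $X_a$ and to $X_{a+1}$ agree up to some vertex $X_{a-i}$ and are disjoint afterwards, and $i\ge2$ because $\mathcal T_a$ fails. Following the second geodesic backwards extends $X_{a-1}X_aX_{a+1}$ to a path of length $i+2\le k$ from $X_{a-1}$ to $X_{a-i}$. Given $a$, $i$ and $X_0,\dots,X_{a-1}$, Lemma~\ref{lem:paths} leaves $O(1)$ possibilities for $(X_a,X_{a+1})$, each of conditional probability $O(1/s^2)$. Thus $\Prob(\mathcal R)=O(1/s^2)$, and
\begin{equation}\label{eq:PB}
\Prob(\mathcal B)\;\le\;\frac{(k-2)\tau}s+O\Big(\frac{\sigma+1}{s^2}\Big).
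\end{equation}

Finally, since all degrees are $\Theta(s)$, we have $|Y|=O\big(s^{-1}\sum_i|d(X_i)-d|\big)$, and in particular $|Y|=O(1)$. We saw that $\Prob(\mathcal T_a\mid X_i)=O(1/s)$ for $i\le a$, and by reversal the same holds for $i\ge a$. So $\E[|Y|\one_{\mathcal T_a}]=O(\sigma/s^2)$, and
\begin{equation}\label{eq:YB}
\E\big[|Y|\one_{\mathcal B}\big]=O\Big(\frac{\sigma+1}{s^2}\Big).
\end{equation}

Substituting \eqref{eq:EY}, \eqref{eq:PB} and \eqref{eq:YB} into \eqref{eq:three}, we find positive constants $c_1$ and $c_2$ such that
\[
\frac n{Z_0}\;\ge\;1-\frac{(k-2)\tau}s+\frac{c_1\sigma^2-c_2(\sigma+1)}{s^2}\;\ge\;1-\frac{(k-2)\tau}s-O(1/s^2).
\]
On the other hand, $0<d-s<2$ gives
\[
\frac n{Z_0}=\frac{s^k}{d(d-1)^{k-1}}=1-\frac{k(d-s)-(k-1)}s+O(1/s^2).
\]
Comparing the two estimates yields \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:hex}}

Let $x(v)=d(v)-q-1$, and let $\alpha$ be the average of $x$. Since $q+1=n^{1/3}+\frac23+o(1)$, we must show $\alpha\le o(1)$. We may assume $\alpha>0$, and Theorem~\ref{thm:tri} gives $\alpha\le\frac12$ for large $q$. By hypothesis $x\ge-K$, where $1\le K=o(q^{1/4})$. As $\Delta(\delta-2)^2\le n$, we have $|x(v)|=O(K)$ for all $v$.

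Fix a root $u$. By \eqref{eq:growth},
\[
|L_2|\;\ge\;\sum_{v\sim u}(q-1+x(v))=q^2+qx(u)+(Ax)(u)+O(K).
\]
Each vertex of $L_2$ is the end of exactly one walk of length two from $u$, and at most $2d(u)$ such walks end elsewhere. Using \eqref{eq:growth} again,
\[
n\;\ge\;|L_2|+|L_3|\;\ge\;\sum_{v\in L_2}(q+x(v))=q|L_2|+(A^2x)(u)+O(Kq).
\]
Together these show that, for every vertex $u$,
\begin{equation}\label{eq:point}
x(u)+q^{-1}(Ax)(u)+q^{-2}(A^2x)(u)\;\le\;1+O(K/q).
\end{equation}

Each row of $A^3$ consists of nonnegative integers with sum at most $\Delta^3=n+O(Kq^2)$. By \eqref{eq:growth}, at least $\delta(\delta-2)^2=n-O(Kq^2)$ of them are positive. So, with $J$ the all-ones matrix, the absolute values in each row of the symmetric matrix $A^3-J$ sum to $O(Kq^2)$, and its operator norm is $O(Kq^2)$. Write $x=\alpha\one+y$. Then $Jy=0$ and $\|y\|_2=O(K\sqrt n)$. By the spectral theorem and H\"older's inequality, for $i\in\{1,2\}$,
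\[
q^{-i}\|A^iy\|_2\le q^{-i}\|A^3y\|_2^{i/3}\|y\|_2^{1-i/3}=O\big((K/q)^{i/3}K\sqrt n\big)=o(\sqrt n).
\]
Also every entry of $q^{-i}A^i\one$ is $1+O(K/q)$. So \eqref{eq:point} becomes
\[
x(u)\le1-2\alpha+z(u),\qquad\mbox{where}\quad\sum_u|z(u)|=o(n).
\]
Now $x(u)$ is an integer. If it is positive, then $z(u)\ge2\alpha$, and since $2\alpha\le1$,
\[
x(u)\;\le\;1+\frac{z(u)-2\alpha}{2\alpha}\;=\;\frac{z(u)}{2\alpha}.
\]
Thus $x(u)\le|z(u)|/(2\alpha)$ for every $u$. Summing over $u$ gives $2\alpha^2n=o(n)$, as required. \qed

\section{Concluding Remarks}\label{sec:remarks}

If $G$ has no cycles at all of length at most $2k$, then no edge lies inside a level $L_j$ with $j<k$. The eigenvector argument then runs with $r=d-1$ for every $d>2$, and gives another proof of the bound $n\ge1+d+d(d-1)+\dots+d(d-1)^{k-1}$ of~\cite{AHL}.

The main question left open is the best linear term for a fixed $k\ge3$. Theorem~\ref{thm:tri} with $\tau\le1$ and the polarity graphs show that, for $k\in\{3,5\}$,
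\[
\frac{k-1}{2k}\;\le\;\limsup_{n\to\infty}\frac{\ex(n,\{C_4,C_6,\dots,C_{2k}\})-\frac12n^{1+1/k}}{n}\;\le\;\frac{2k-3}{2k}.
\]
We expect the lower bound to be the truth, but we have not proved this. By Theorem~\ref{thm:tri}, any sequence of graphs which does better must have a positive proportion of its edges in triangles. For $k=2$ the two bounds agree, and F\"uredi~\cite{F} showed that the polarity graphs are exactly extremal when $n=q^2+q+1$ and $q>13$ is a prime power. It would be very interesting to have such a result for generalized quadrangles or hexagons.

\end{document}
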